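\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\Lag}{\mathcal L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Mountain pass solutions and the Coulomb threshold]{Mountain pass solutions for quasi-linear equations: the Coulomb threshold for the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find positive mountain pass solutions of quasi-linear equations with a potential $V$ and a Berestycki--Lions nonlinearity, with no smallness condition on $x\cdot DV$. For radial $V$ it suffices that the positive variation of $V$ beyond radius $r$ be $o(1/r)$. If the nonlinearity satisfies one inequality at one point, it suffices that $V$ have a limit at infinity. Nonradial potential wells are treated for the $p$-Laplacian. An explicit semi-linear equation with no nontrivial solution shows that the rate $o(1/r)$ is optimal.
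\end{abstract}
\maketitle

\section{Introduction}

For $1<p<N$, consider the quasi-linear equation
\begin{equation}\label{eq}
-{\rm div}\Big[j_t(u,|Du|)\frac{Du}{|Du|}\Big]+j_s(u,|Du|)+V(x)|u|^{p-2}u=g(u),\qquad u\in W^{1,p}(\R^N).
\end{equation}
If $g$ satisfies only conditions of Berestycki--Lions type \cite{BL}, Palais--Smale sequences need not be bounded. The usual remedy is the monotonicity trick of Struwe \cite{St} and Jeanjean \cite{J}, extended to continuous functionals in \cite{Sq}. With $G(s)=\int_0^sg$, it gives critical points of
\[
f_\lambda(u)=\int_{\R^N}j(u,|Du|)+\frac1p\int_{\R^N}V|u|^p-\lambda\int_{\R^N}G(u)
\]
for almost every $\lambda$ close to $1$. These are then estimated by the Poho\v zaev identity, in which the term $\int(x\cdot DV)|u|^p$ has to be absorbed. For this purpose Pellacci and Squassina \cite{PS}, who solved \eqref{eq} for radial $V\in C^1$, assume
\begin{equation}\label{small}
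\|x\cdot DV\|_{L^{N/p}(\R^N)}<\alpha p\,\mathcal S,
\end{equation}
where $\mathcal S$ is the Sobolev constant and $\alpha$ is as in \eqref{j} below.

Restrictions of this kind are present in the semi-linear theory too. For radial potentials, Azzollini and Pomponio \cite{AP} require $\|(x\cdot DV)^+\|_{N/2}<2\mathcal S$, and Ikoma \cite{Ik} covers nonincreasing $V$. See also \cite{ACS} for another approach and \cite{HLLZ} for recent work on higher order equations. For potentials lying below their limit at infinity, Jeanjean and Tanaka \cite{JT} assume that $g$ is superlinear and that $|x||DV|\le\varphi^2$ with $\varphi\in L^2\cap W^{1,\infty}$. Tang and Chen \cite{TC} dispense with superlinearity when $x\cdot DV\le\theta(N-2)^2/(2|x|^2)$ for some $\theta<1$.

This paper has two aims. The first is to remove the smallness in \eqref{small} and to raise the exponent from $N/p$ to $N$. The second is to show that, in general, one cannot go further.

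We now list the assumptions, which are in force throughout. As in \cite{PS}, $j:\R\times[0,\infty)\to[0,\infty)$ is of class $C^1$ and strictly convex in $t$, and for some $\alpha,\beta>0$
\begin{equation}\label{j}
\alpha t^p\le j(s,t)\le\beta t^p,\quad |j_s(s,t)|\le\beta t^p,\quad |j_t(s,t)|\le\beta t^{p-1},\quad sj_s(s,t)\ge0 .
\end{equation}
The potential is measurable, and
\begin{equation}\label{V}
0<m\le V(x)\le M,\qquad V(x)\to V_\infty\quad\text{as }|x|\to\infty .
\end{equation}
The function $g:\R\to[0,\infty)$ is continuous and vanishes on $(-\infty,0]$; see Remark~\ref{sign} for sign-changing $g$. With $p^*=Np/(N-p)$ and $F(s)=G(s)-V_\infty s^p/p$, we assume
\begin{equation}\label{g}
\limsup_{s\to0^+}\frac{g(s)}{s^{p-1}}<m,\qquad\lim_{s\to\infty}\frac{g(s)}{s^{p^*-1}}=0,\qquad F(\zeta)>0\ \text{ for some }\zeta>0 .
\end{equation}
Thus $F$ has a first positive zero $s_0$, and $F<0$ on $(0,s_0)$. For $X=W^{1,p}(\R^N)$ or $X=W^{1,p}_{\rm rad}(\R^N)$ put
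\[
c_\lambda=\inf_{\gamma\in\Gamma_\lambda}\max_{t\in[0,1]}f_\lambda(\gamma(t)),\qquad
\Gamma_\lambda=\{\gamma\in C([0,1],X):\gamma(0)=0,\ f_\lambda(\gamma(1))<0\}.
\]
Unlike in \cite{PS}, the endpoint is left free. We denote $c_1$ by $c$ in the first case and by $c_{\rm rad}$ in the second. If $V$ is radial, we write $V=V(r)$ and let
\[
\omega(r)=\sup\Big\{\sum_{i=1}^k\big(V(r_i)-V(r_{i-1})\big)^+:\ k\ge1,\ r\le r_0<\dots<r_k\Big\}
\]
be its positive variation on $[r,\infty)$.

\begin{theorem}\label{rad}
Assume \eqref{j}--\eqref{g}, let $V$ be radial, and suppose that at least one of the following conditions holds:
\begin{itemize}
\item[(A)] $r\,\omega(r)\to0$ as $r\to\infty$;
\item[(B)] $F'(s_0)\ne0$, that is, $s_0g(s_0)>pG(s_0)$.
\end{itemize}
Then \eqref{eq} has a positive radial distributional solution $u$ with $f_1(u)=c_{\rm rad}$.
\end{theorem}

If $V$ is $C^1$ and $(x\cdot DV)^+\in L^q$ outside some ball, with $1\le q\le N$, H\"older's inequality gives
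\[
\omega(r)\le Cr^{-N/q}\|(x\cdot DV)^+\|_{L^q(\{|x|>r\})}=o(1/r).
\]
Moreover, a bounded function with finite positive variation has a limit. Hence Theorem~\ref{rad} contains \cite[Theorem 1.1]{PS}. On bounded sets $V$ may now be any measurable function with values in $[m,M]$, and the hypothesis $pG(\zeta)>M\zeta^p$ of \cite{PS} is weakened to $pG(\zeta)>V_\infty\zeta^p$. Under (B) no regularity and no rate of convergence are required of $V$. Condition (B) can fail only if $V_\infty$ is a critical value of $s\mapsto pG(s)/s^p$. So, for a given $g$, it holds for almost every admissible $V_\infty$.

The proof rests on the identity
\begin{equation}\label{mod}
f_\lambda(u\vee v)+f_\lambda(u\wedge v)=f_\lambda(u)+f_\lambda(v),
\end{equation}
where $\vee$ and $\wedge$ denote the pointwise maximum and minimum. It allows us to compute $c_\lambda$ along pointwise nondecreasing paths. This idea is adapted from the nested sweepouts of Chambers and Liokumovich \cite{CL} in the min-max theory of minimal hypersurfaces. Applied to such paths, the monotonicity trick yields solutions $u$ with the additional property
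\begin{equation}\label{her}
f_\lambda(w)\ge0\qquad\text{for every $w\in X$ with }0\le w\le u .
\end{equation}
A sequence of such solutions can be unbounded only by developing a transition layer at a radius $R\to\infty$. Condition (B) rules out the limiting profile of the layer. Under (A), the layer contributes a multiple of $R^{N-1}$ to the Poho\v zaev identity, while the potential contributes only $o(R^{N-1})$.

For monotone potentials, convergence slower than $1/r$ is harmless as well.

\begin{theorem}\label{sym}
Assume \eqref{j}--\eqref{g} and let $V$ be radial and nondecreasing. Then $c=c_{\rm rad}$. If {\rm(B)} holds, or if
\begin{equation}\label{notC}
\limsup_{r\to\infty}\ r\,(V_\infty-V(r))\in\{0,+\infty\},
\end{equation}
then \eqref{eq} has a positive, radial and nonincreasing distributional solution $u$ with $f_1(u)=c$.
\end{theorem}

This contains \cite[Theorem 1.2]{PS}, where \eqref{small} and a strictly subcritical power bound on $g$ are assumed. The two levels were shown to coincide in \cite{PS} for constant $V$ and $p$-homogeneous $j(s,\cdot)$.

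Property \eqref{her} is also effective without symmetry.

\begin{theorem}\label{well}
Let $j(s,t)=t^p/p$ and assume \eqref{V}--\eqref{g}. Let $V\in C^1(\R^N)$ satisfy $V\le V_\infty$ and
\begin{equation}\label{W}
x\cdot DV(x)\le W(x)+o(1/|x|)\quad\text{as }|x|\to\infty,\qquad W\in L^{N/p}(\R^N)+L^N(\R^N).
\end{equation}
Then \eqref{eq} has a positive solution $u$ with $f_1(u)=c$.
\end{theorem}

The conditions on $DV$ in \cite{JT} and \cite{TC} both imply \eqref{W}. So, for $N\ge3$ and potentials bounded away from zero, Theorem~\ref{well} extends the existence statements of those papers. We do not discuss least energy solutions, which are also obtained there.

The last result shows that the Coulomb rate, left out of all these conditions, is a true obstruction.

\begin{theorem}\label{non}
Let $N\ge3$, $p=2$, $a>0$ and $1<q<N/(N-2)$. There exist a radial nondecreasing $V\in C^\infty(\R^N)$ and a locally Lipschitz $g$ such that \eqref{V}--\eqref{g} hold, $g'(0)=0$, $g(s)/s^q$ has a finite positive limit at infinity,
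\[
V(x)=V_\infty-\frac a{|x|}-\frac{(N-1)(2N-5)}{9|x|^2}\qquad\text{for large }|x|,
\]
and $u=0$ is the only solution of $-\Delta u+Vu=g(u)$ in $H^1(\R^N)$. Moreover, for each $\tau>N$, $\|x\cdot DV\|_{L^\tau}\to0$ as $a\to0$.
\end{theorem}

Thus, already for the Laplacian, $o(1/r)$ cannot be replaced by $O(1/r)$ in (A) or in \eqref{W}. Nor can $L^N$ be replaced by $L^\tau$ with $\tau>N$. In particular, the hypotheses on $DV$ in \cite{PS,JT,TC} cannot simply be deleted. We do not claim optimality for $p\ne2$.

\section{Proof of Theorem \ref{rad}}\label{s2}

We write $n=N-1$, $\sigma$ for the area of the unit sphere, $\|\cdot\|$ for the $W^{1,p}$ norm and $j_\xi(s,\xi)=j_t(s,|\xi|)\xi/|\xi|$. By convexity, $j_\xi\cdot\xi\ge\alpha|\xi|^p$. Fix $\mu\in(0,m)$ and $\delta>0$ such that $g(s)\le(m-\mu)s^{p-1}$ on $[0,\delta]$. Then $\delta<s_0$, and for every $\eps>0$
\begin{equation}\label{growth}
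g(s)\le(m-\mu)s^{p-1}+\eps s^{p^*-1}+C_\eps\mathbf 1_{\{s>\delta\}},\qquad s\ge0 .
\end{equation}
Consequently, for $0<\lambda\le1$,
\begin{equation}\label{lower}
f_\lambda(u)\ge\alpha\|Du\|_p^p+\frac\mu p\|u\|_p^p-C\|Du\|_p^{p^*}.
\end{equation}

Until Proposition~\ref{comp}, $X$ is either $W^{1,p}(\R^N)$ or, if $V$ is radial, $W^{1,p}_{\rm rad}(\R^N)$. The functional $f_\lambda$ is continuous on $X$. In each direction $\varphi\in Y:=X\cap L^\infty$ it has the derivative
\[
f_\lambda'(u)\varphi=\int j_\xi(u,Du)\cdot D\varphi+\big[j_s(u,|Du|)+V|u|^{p-2}u-\lambda g(u)\big]\varphi ,
\]
which is continuous in $u$. Put $|f_\lambda'|(u)=\sup\{f'_\lambda(u)\varphi:\varphi\in Y,\ \|\varphi\|\le1\}$. If $|f'_\lambda|(u)=0$, then $u$ is a distributional solution of \eqref{eq} with $\lambda g$ in place of $g$. In the radial case this is seen by averaging the test function over rotations.

\begin{lemma}\label{geo}
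There exist $\lambda_0\in(0,1)$, $\ell>2$ and $\rho_0\ge1$ such that the functions
\[
z_\rho(x)=z(|x|-\rho),\qquad z(y)=\zeta\min\{1,y^+,(\ell-y)^+\},
\]
satisfy $f_\lambda(z_\rho)<0$ for $\rho\ge\rho_0$ and $\lambda\in[\lambda_0,1]$. On this interval $c_\lambda$ is finite, positive and nonincreasing, and $c_\lambda\to c_1$ as $\lambda\to1$.
\end{lemma}

\begin{proof}
Choose $\lambda_0$ with $\lambda_0G(\zeta)>V_\infty\zeta^p/p$. As $\rho\to\infty$,
\[
\frac{f_{\lambda_0}(z_\rho)}{\sigma\rho^n}\to\int_0^\ell\Big[j(z,|z'|)+\frac{V_\infty}pz^p-\lambda_0G(z)\Big]dy ,
\]
which is negative for large $\ell$. Since $G\ge0$, both $f_\lambda$ and $c_\lambda$ are nonincreasing in $\lambda$. By \eqref{lower}, $c_1>0$. Finally, each $\gamma\in\Gamma_1$ belongs to $\Gamma_\lambda$ for $\lambda$ near $1$, and $f_\lambda\to f_1$ uniformly on $\gamma$.
\end{proof}

From now on $\lambda\in[\lambda_0,1]$. For $a\le b$ in $X$, let $[a,b]=\{w\in X:a\le w\le b\}$. Recall that $\vee$ and $\wedge$ are continuous on $X\times X$. The next lemma is the main tool.

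\begin{lemma}\label{nest}
For every $\eps>0$ there is $\gamma\in\Gamma_\lambda$ such that, for all $t\in[0,1]$,
\[
\gamma(t)\ge0,\qquad f_\lambda(\gamma(t))<c_\lambda+\eps,\qquad f_\lambda>-\eps\ \text{ on }[0,\gamma(t)] .
\]
\end{lemma}

\begin{proof}
Write $f=f_\lambda$ and $d=c_\lambda+\eps$. Suppose that $w_k\in[0,b]$ and that $f(w_k)$ is bounded above. Since $G(w_k)\le G(b)$, the sequence is bounded in $X$. Along a subsequence it converges weakly and a.e.\ to some $w$. By dominated convergence and the weak lower semicontinuity of nonnegative integrals convex in the gradient \cite{Io}, we have $f(w)\le\liminf f(w_k)$. In particular, $f$ attains its minimum on $[a,b]$ whenever $0\le a\le b$.

Call $b$ \emph{accessible} if there is a continuous, pointwise nondecreasing path from $0$ to $b$ inside $\{f<d\}$.

\emph{Step 1. If $b$ is accessible, $0\le a\le b$ and $w$ minimizes $f$ on $[a,b]$, then $w$ is accessible.}
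Let $\gamma$ be such a path to $b$. Since $\gamma(t)\vee w\in[a,b]$, identity \eqref{mod} gives $f(\gamma(t)\wedge w)\le f(\gamma(t))<d$. So $\gamma\wedge w$ is the required path.

\emph{Step 2.} Let $\mathcal D=\{a\in X:a\ge0,\ f(a)<d\}$, and let $\mathcal A$ consist of those $a\in\mathcal D$ which lie below some accessible function. We claim that $\mathcal A$ is open and closed in $\mathcal D$.

Given $\bar a\in\mathcal D$, choose $\eta>0$ such that $f<d$ on the ball of centre $\bar a$ and radius $3\eta$. Let $a,a'\in\mathcal D$ be at distance less than $\eta$ from $\bar a$, with $a\in\mathcal A$. It suffices to show that $a'\in\mathcal A$. The nondecreasing path $a_t=a+t(a'-a)^+$, $0\le t\le1$, stays in the ball. Take an accessible $b\ge a$ and a minimizer $w$ of $f$ on $[a,b]$. By Step 1, $w$ is accessible. Since $w\wedge a_t\in[a,b]$, identity \eqref{mod} gives $f(w\vee a_t)\le f(a_t)<d$. The path $w\vee a_t$ starts at $w$, so its endpoint $w\vee a'$ is accessible. Hence $a'\in\mathcal A$.

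\emph{Step 3.} Take $\gamma_0\in\Gamma_\lambda$ lying in $\{f<d\}$. Since $f(u^+)\le f(u)$, the path $\gamma_0^+$ lies in $\mathcal D$ and ends at negative energy. It starts at $0\in\mathcal A$, so by Step 2 there is an accessible $b\ge\gamma_0(1)^+$. Let $\gamma$ be a corresponding path to $b$, and set $e(t)=\min_{[0,\gamma(t)]}f$. Then $e(0)=0>e(1)$.

The function $e$ is lower semicontinuous by the first paragraph. It is upper semicontinuous because $w\wedge\gamma(t')\to w$ as $t'\to t$, for each $w\in[0,\gamma(t)]$. Choose $t$ with $-\eps<e(t)<0$, and a minimizer $w$ on $[0,\gamma(t)]$. By Step 1, $w$ is accessible, and the path leading to it has all the stated properties.
\end{proof}

We need the following form of the classical deformation argument.

\begin{lemma}\label{defo}
Let $\eta>0$ and $\gamma\in\Gamma_\lambda$ satisfy $\max f_\lambda(\gamma)\le c_\lambda+\eta^2$. Then there are $t\in[0,1]$ and $u\in X$ with $f_\lambda(\gamma(t))\ge c_\lambda$, $\|u-\gamma(t)\|\le\eta$ and $|f'_\lambda|(u)\le2\eta$.
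\end{lemma}

\begin{proof}
Let $Z$ be the closed $\eta$-neighbourhood of the compact set $\gamma([0,1])\cap\{f_\lambda\ge c_\lambda\}$. If the claim fails, each point of $Z$ has a neighbourhood on which $f'_\lambda(\cdot)\varphi<-2\eta$, for some fixed $\varphi\in Y$ with $\|\varphi\|\le1$. None of these neighbourhoods contains $0$. Assign $\varphi=0$ to $X\setminus Z$.

A locally finite, locally Lipschitz partition of unity gives a vector field $\Phi$ with $\|\Phi\|\le1$, $\Phi(0)=0$, $f'_\lambda(u)\Phi(u)\le0$ on $X$ and $f'_\lambda(u)\Phi(u)\le-2\eta$ on $Z$. Locally $\Phi$ takes values in a finite-dimensional subspace of $Y$, so the chain rule holds along its flow. At time $\eta$ this flow carries $\gamma$ to a path of $\Gamma_\lambda$ lying in $\{f_\lambda<c_\lambda\}$, which is impossible.
\end{proof}

\begin{definition}
An \emph{ordered Palais--Smale sequence} for $f_\lambda$ is a bounded sequence $(u_k)\subset X$ such that $|f'_\lambda|(u_k)\to0$ and, for suitable $v_k\ge0$ in $X$,
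\begin{equation}\label{ops}
\|u_k-v_k\|\to0,\qquad f_\lambda(v_k)\to c_\lambda,\qquad\inf_{[0,v_k]}f_\lambda\to0 .
\end{equation}
We denote by $\K_\lambda$ the set of all $u\ge0$ in $X$ which satisfy $|f'_\lambda|(u)=0$, $f_\lambda(u)=c_\lambda$ and \eqref{her}.
\end{definition}

\begin{proposition}\label{trick}
Suppose that
\begin{itemize}
\item[(i)] for every $\lambda$, each ordered Palais--Smale sequence has a convergent subsequence;
\item[(ii)] $\|Du_k\|_p$ is bounded whenever $u_k\in\K_{\lambda_k}$ and $\lambda_k\to1$.
\end{itemize}
Then $\K_1\ne\emptyset$.
\end{proposition}

\begin{proof}
If an ordered Palais--Smale sequence for $f_\lambda$ converges to $u$, then $u\in\K_\lambda$. Indeed, \eqref{her} holds because $w\wedge v_k\to w$ for $w\in[0,u]$.

Let $\lambda\in(\lambda_0,1)$ be a point where $c_\lambda$ is differentiable. There is $C_0$ such that $c_{\lambda-\eps}+\eps\le c_\lambda+C_0\eps$ for small $\eps>0$. Apply Lemma~\ref{nest} to $f_{\lambda-\eps}$. The resulting path belongs to $\Gamma_\lambda$, and Lemma~\ref{defo} with $\eta^2=C_0\eps$ gives $u$ and $v=\gamma(t)$ such that
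\[
c_\lambda\le f_\lambda(v)\le f_{\lambda-\eps}(v)\le c_\lambda+C_0\eps .
\]
Hence $\int G(v)\le C_0$, so $\|v\|$ is bounded independently of $\eps$. For $w\in[0,v]$ we have
\[
f_\lambda(w)\ge f_{\lambda-\eps}(w)-\eps\int G(v)\ge-(1+C_0)\eps .
\]
Letting $\eps\to0$ we obtain an ordered Palais--Smale sequence. By (i), $\K_\lambda\ne\emptyset$ for almost every $\lambda$.

Now take $u_k\in\K_{\lambda_k}$ with $\lambda_k\to1$. By (ii) and \eqref{lower}, $(u_k)$ is bounded in $X$. Hence $G(u_k)$ is bounded in $L^1$ and $g(u_k)$ is bounded in $X'$. Since $c_{\lambda_k}\to c_1$, it follows that $(u_k)$ is an ordered Palais--Smale sequence for $f_1$, with $v_k=u_k$. We conclude by (i).
\end{proof}

Let $(u_k)$ be bounded in $X$ with $|f'_\lambda|(u_k)\to0$, and let $0\le\chi\le1$ be Lipschitz, and radial if $X$ is the radial space. Test with $\chi T_h(u_k)$, where $T_h$ is the truncation at $\pm h$. Discard the nonnegative term containing $j_s$, let $h\to\infty$ and use \eqref{growth}. This gives, for every $\eps>0$,
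\begin{equation}\label{cacc}
\int\chi\big(\alpha|Du_k|^p+\mu|u_k|^p\big)\le C\|u_kD\chi\|_p+C\eps+C_\eps\int_{\{u_k>\delta\}}\chi u_k+o(1).
\end{equation}

For the rest of this section $V$ is radial and $X=W^{1,p}_{\rm rad}(\R^N)$. The next statement is essentially the compactness result of \cite{PS}. We prove it because our hypotheses are weaker.

\begin{proposition}\label{comp}
Every bounded sequence $(u_k)\subset X$ with $|f'_\lambda|(u_k)\to0$ has a convergent subsequence.
\end{proposition}

\begin{proof}
We may assume that $u_k\to u$ weakly, in $L^p_{\rm loc}$, and uniformly on compact subsets of $\R^N\setminus\{0\}$. Test with $\chi(u_k-u)$, where $0\le\chi\in C_c^\infty(\R^N\setminus\{0\})$ is radial. All terms containing $u_k-u$ undifferentiated tend to zero, and $j_\xi(u_k,Du)$ converges in $L^{p'}$. Therefore $\int\chi e_k\to0$, where
\[
e_k=\big(j_\xi(u_k,Du_k)-j_\xi(u_k,Du)\big)\cdot(Du_k-Du)\ge\Big(\frac\alpha2|Du_k|^p-C|Du|^p\Big)^+ .
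\]
By strict convexity, $Du_k\to Du$ a.e.\ along a subsequence. Vitali's theorem then gives convergence in $W^{1,p}_{\rm loc}(\R^N\setminus\{0\})$.

Since $|u_k(x)|\le C|x|^{-n/p}$, we have $u_k\le\delta$ outside $B_R$ for large $R$. Take $\chi=\min\{1,(|x|/R-1)^+\}$ in \eqref{cacc} to get
\[
\limsup_k\int_{\{|x|>2R\}}\big(|Du_k|^p+|u_k|^p\big)\le C/R .
\]
Next take $\chi=\min\{1,(2-|x|/\rho)^+\}$. By H\"older's inequality,
\[
\limsup_k\ \alpha\int_{B_\rho}|Du_k|^p\le C\|u\|_{L^{p^*}(B_{2\rho})}+C\eps+C_\eps\|u\|_{L^1(B_{2\rho})} .
\]
The right-hand side is small if first $\eps$ and then $\rho$ is small. Hence $u_k\to u$ in $X$.
\end{proof}

It remains to verify (ii). Let $u=u(r)\in\K_\lambda$ and $\psi=j_t(u,|u'|)\,{\rm sgn}\,u'$. The equation shows that $\psi$ is locally absolutely continuous on $(0,\infty)$, with
\begin{equation}\label{ode}
(r^n\psi)'=r^n\big[j_s(u,|u'|)+Vu^{p-1}-\lambda g(u)\big].
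\end{equation}
Consider the Legendre transform $j^*(s,\psi)=\max_{\xi\in\R}\{\psi\xi-j(s,|\xi|)\}$. The maximizer $\xi$ is unique and depends continuously on $(s,\psi)$. So $j^*$ is $C^1$, with $j^*_\psi=\xi$ and $j^*_s=-j_s(s,|\xi|)$. It follows that $u'=j^*_\psi(u,\psi)$ is continuous, and that
\[
E:=j^*(u,\psi)=\psi u'-j(u,|u'|)
\]
is locally absolutely continuous, with
\begin{equation}\label{E}
E'=-\frac nr\psi u'+\big[Vu^{p-1}-\lambda g(u)\big]u' .
\end{equation}
By \eqref{j}, $j^*(s,\psi)$ is bounded below by a positive multiple of $|\psi|^{p'}$. Hence, for some $\kappa>0$,
\begin{equation}\label{Eb}
\alpha|u'|^p\le\psi u'\le\beta|u'|^p,\qquad\kappa|u'|^p\le E\le\beta|u'|^p .
\end{equation}
On compact subintervals of $(0,\infty)$ we have $|(E+u^p)'|\le C(E+u^p)$. At a zero of $u$ we would have $u'=0$, so $u\equiv0$ by Gronwall's lemma. As $c_\lambda>0$, this shows that $u$ is positive. Define
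\[
R(u)=\min\{R\ge1:u\le\delta\text{ on }[R,\infty)\}.
\]

\begin{lemma}\label{point}
There are $\Lambda,\nu,L>0$, independent of $\lambda$ and of $u\in\K_\lambda$, such that
\begin{align}
-u'&\le\Lambda u/\min\{r,1\}&&\text{on }(0,\infty),\label{har}\\
-u'&\ge\nu u&&\text{on }[R(u),\infty),\label{dec}\\
u+|u'|&\le L&&\text{on }[1,\infty).\label{sup}
\end{align}
Moreover, for all $\rho\ge1$ and $\eps>0$, with $C_{\rho,\eps}$ independent of $\lambda$ and $u$,
\begin{equation}\label{loc}
\int_0^\rho r^nu^p\le\eps\int_0^\infty r^n|u'|^p+C_{\rho,\eps}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u'(r_0)<0$ and $h=\min\{r_0,1\}$. Let $(r_0,r_1)$ be the largest interval with $r_1\le r_0+h$ on which $u'<0$. On it, \eqref{E}, $g\ge0$ and Young's inequality give $E'\ge-CE/h-Mu(r_0)^p$. Therefore
\[
E(r_0)\le e^C\big(E(r)+Mu(r_0)^p\big)\qquad\text{for all }r\in[r_0,r_1].
\]
At some point of $[r_0,r_1]$ we have $|u'|\le u(r_0)/h$. Indeed, either $u'(r_1)=0$, or $r_1=r_0+h$ and the mean value theorem applies. With \eqref{Eb}, this proves \eqref{har}.

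On $[R(u),\infty)$ the function $r^n\psi$ is nondecreasing by \eqref{ode}. Since $u\to0$, it follows that $u'\le0$ there. By \eqref{E}, $E-\mu u^p/p$ is then nonincreasing. Being integrable, it is nonnegative, and \eqref{dec} follows.

Let $r\ge1$ and $\rho=r+\rho_0$. By \eqref{her} and Lemma~\ref{geo}, the inequality $z_\rho\le u$ is false. So $u<\zeta$ somewhere in $[\rho,\rho+\ell]$, and \eqref{har} gives $u(r)\le\zeta e^{\Lambda(\rho_0+\ell)}$. Thus $|E'|\le C(E+1)$ on $[1,\infty)$, and every interval of length one there contains a point where $|u'|\le C$. This proves \eqref{sup}.

Finally, \eqref{har} gives $u\le Lr^{-\Lambda}$ on $(0,1]$, while $\int_{B_\eta}u^p\le C\eta^p\|Du\|_p^p$ by the H\"older and Sobolev inequalities. Taking $\eta$ small we obtain \eqref{loc}.
\end{proof}

Put $K=E+\lambda G(u)\ge0$ and $\Lag=j(u,|u'|)+Vu^p/p-\lambda G(u)$. Note that $\Lag\ge0$ on $[R(u),\infty)$. From \eqref{E} we obtain a form of the Poho\v zaev identity in which $V$ is not differentiated:
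\[
(r^NK)'=r^n(\psi u'-N\Lag)+\frac1pV\,(r^Nu^p)' .
\]
By \eqref{har}, $-\frac1pV(r^Nu^p)'\le M\Lambda\max\{r,1\}r^nu^p$. Let $1\le\rho\le b$ and $b\ge R(u)$. Integrating over $(a,b)$, using $K(a)\ge0$ and letting $a\to0$, we find
\begin{equation}\label{poh}
\alpha\int_0^br^n|u'|^p\le b^NK(b)+\frac{Nc_{\lambda_0}}\sigma+M\Lambda\rho\int_0^\rho r^nu^p-\frac1p\int_\rho^bV\,(r^Nu^p)' .
\end{equation}

\begin{lemma}\label{front}
If {\rm(ii)} fails, there are $\lambda_k\to1$ and $u_k\in\K_{\lambda_k}$ such that $R_k:=R(u_k)\to\infty$ and $u_k(R_k+\cdot)\to U$ in $C^1_{\rm loc}(\R)$, with $\sup U\ge s_0$. Moreover, $F'(s_0)=0$.
\end{lemma}

\begin{proof}
Take $u_k\in\K_{\lambda_k}$ with $\lambda_k\to1$ and $\|Du_k\|_p\to\infty$. Suppose that $R_k\le b$ along a subsequence. By Lemma~\ref{point}, $K(b)$ and $\int_b^\infty r^n|u_k'|^p$ stay bounded. Then \eqref{poh} with $\rho=b$, together with \eqref{loc}, bounds $\|Du_k\|_p$, a contradiction. Hence $R_k\to\infty$, and $u_k(R_k)=\delta$ for large $k$.

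By \eqref{sup} and \eqref{ode}, the functions $u_k$ and the corresponding $\psi_k$ are uniformly bounded and uniformly Lipschitz on $[1,\infty)$. Along a subsequence, their translates by $R_k$ converge locally uniformly to bounded functions $U$ and $\Psi$. The translates of $u_k'=j^*_\psi(u_k,\psi_k)$ converge as well, and
\[
U'=j^*_\psi(U,\Psi),\qquad\Psi'=j_s(U,|U'|)-F'(U),\qquad U(0)=\delta .
\]
Thus $j^*(U,\Psi)+F(U)$ is constant. Since $\nu U\le-U'\le\Lambda U$ on $[0,\infty)$, the constant is zero, and so
\begin{equation}\label{zero}
\kappa|U'|^p\le-F(U)\le\beta|U'|^p\qquad\text{on }\R .
\end{equation}
In particular $|U'|\le CU$, whence $U>0$.

Let $(y_0,\infty)$, with $y_0\ge-\infty$, be the maximal half-line on which $U'<0$. By \eqref{zero}, $U<s_0$ there. As $y\downarrow y_0$, $U$ has a positive limit and $\liminf|U'|=0$. By \eqref{zero} this limit is a zero of $F$, so it equals $s_0$. Hence $\sup U\ge s_0$.

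Suppose now that $F'(s_0)\ne0$, so that $F'(s_0)>0$. As $y\downarrow y_0$ we have $\Psi\to0$ and $\Psi'\to-F'(s_0)<0$. So $y_0$ is finite, and $U'>0$ on a maximal interval $(y_1,y_0)$. As before, $U$ tends to a zero of $F$ as $y\downarrow y_1$. This zero is smaller than $s_0$. Therefore it is $0$, and $y_1=-\infty$.

Fix $T>0$, let $\chi(y)=\min\{1,(-T-y)^+\}$ and $w_k=\chi(|x|-R_k)u_k$. By \eqref{her},
\[
f_{\lambda_k}(u_k)-f_{\lambda_k}(w_k)\le c_{\lambda_0}.
\]
The region $r<R_k-T-1$ does not contribute to this difference, and the contribution of $r>R_k+1$ is nonnegative. Dividing by $\sigma R_k^n$ and letting $k\to\infty$, we obtain
\[
\int_{-T-1}^1\big[j(U,|U'|)-F(U)\big]\,dy\le C\sup_{y\le-T}U(y)^p ,
\]
with $C$ independent of $T$. Since $F(U)\le0$, the left-hand side is at least $\alpha\int_0^1|U'|^p>0$. The right-hand side tends to $0$ as $T\to\infty$, a contradiction.
\end{proof}

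\subsection{Proof of Theorem \ref{rad} concluded}
By Propositions~\ref{trick} and~\ref{comp}, it suffices to prove (ii). Under (B), this follows from Lemma~\ref{front}.

Assume (A), suppose that (ii) fails, and take $u_k$, $R_k$ from Lemma~\ref{front}. Fix $\rho\ge1$ with $\omega(\rho)<\infty$. By \eqref{dec} and \eqref{sup}, the function $\varphi_k=r^Nu_k^p$ satisfies
\[
0\le\varphi_k(r)\le L^pr^Ne^{-p\nu(r-R_k)^+}\le C\min\{r,R_k\}^N\qquad\text{for }r\ge1 .
\]
The function $V+\omega$ is positive and nonincreasing on $[\rho,\infty)$. By the second mean value theorem,
\[
-\int_\rho^b(V+\omega)\varphi_k'\le(M+\omega(\rho))\varphi_k(\rho)\le C .
\]
Write $\omega(r)=\tau((r,\infty))$ for a.e.\ $r>\rho$, where $\tau$ is a positive measure on $(\rho,\infty)$. By Fubini's theorem and (A),
\begin{align*}
\int_\rho^b\omega\varphi_k'&\le\int\varphi_k(\min\{t,b\})\,d\tau(t)\le C\int\min\{t,R_k\}^N\,d\tau(t)\\
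&\le C\rho^N\omega(\rho)+CN\int_\rho^{R_k}r^n\omega(r)\,dr=o(R_k^n),
\end{align*}
uniformly in $b$. Insert these two estimates in \eqref{poh} and let $b\to\infty$. The term $b^NK(b)$ vanishes by exponential decay. Using \eqref{loc}, we arrive at
\[
\frac\alpha2\int_0^\infty r^n|u_k'|^p\le C+o(R_k^n).
\]
On the other hand, \eqref{har} and \eqref{dec} give $|u_k'|\ge\nu\delta e^{-\Lambda}$ on $[R_k,R_k+1]$. So the integral is at least $(\nu\delta e^{-\Lambda})^pR_k^n$. This contradicts $R_k\to\infty$. \qed

\section{Proof of Theorem \ref{sym}}

Here $V$ is radial and nondecreasing, so that $\omega=V_\infty-V$. We keep $X=W^{1,p}_{\rm rad}(\R^N)$.

\begin{lemma}\label{mono}
Every $u\in\K_\lambda$ is nonincreasing.
\end{lemma}

\begin{proof}
Suppose that $(a,b)$ is a maximal interval on which $u'>0$. Then $0\le a<b<\infty$. For $r\in(a,b)$, let $\bar r>b$ be the first point with $u(\bar r)=u(r)$. The function $u^p-u(r)^p$ is nonnegative on $[r,\bar r]$ and vanishes at both ends. Since $V$ is nondecreasing, integration by parts gives $\int_r^{\bar r}V(u^p)'\le0$. Integrating \eqref{E} over $(r,\bar r)$, we obtain
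\[
E(r)\ge\int_r^b\frac nt\,\psi u'\,dt .
\]
Thus $\liminf_{r\downarrow a}E(r)>0$. If $a>0$, this contradicts $u'(a)=0$.

If $a=0$, then $u$ is bounded and $u'$ is integrable on $(0,b)$. By \eqref{ode} and \eqref{Eb}, the positive function $y=r^n\psi$ satisfies $y'\le(\beta/\alpha)u'y+Cr^n$ there. Also $\liminf_{r\to0}y=0$, because
\[
\int_0^by^{p'}r^{-n/(p-1)}=\int_0^br^n\psi^{p'}<\infty\qquad\text{and}\qquad n>p-1 .
\]
Gronwall's lemma gives $y\le Cr^N$. Hence $\psi\to0$ and $E\to0$ as $r\to0$, again a contradiction.
\end{proof}

\begin{lemma}\label{levels}
We have $c=c_{\rm rad}$.
\end{lemma}

\begin{proof}
Only $c_{\rm rad}\le c$ needs proof. Let $v^*$ be the Schwarz symmetrization of $v\ge0$. It is the $L^p$ limit of iterated polarizations of $v$ with respect to half-spaces containing the origin \cite{BS}. Such polarizations preserve $\|v\|$, $\int j(v,|Dv|)$ and $\int G(v)$, and they do not increase $\int Vv^p$. Since also $\int G(v^*)=\int G(v)$, lower semicontinuity gives $f_1(v^*)\le f_1(v)$.

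Symmetrization is not continuous on all of $W^{1,p}$. However, by Almgren and Lieb \cite{AL}, it is continuous at every co-area regular function, in particular at every nonnegative function in $C_c^\infty(\R^N)$.

Take an admissible path in $W^{1,p}(\R^N)$ on which $f_1<c+\eps$, and pass to its positive part. Approximate this uniformly by a polygonal path $\gamma$ starting at $0$, with nonnegative vertices in $C_c^\infty(\R^N)$, so that still $f_1(\gamma)<c+\eps$ and $f_1(\gamma(1))<0$. Then $t\mapsto\gamma(t)^*$ is a continuous admissible radial path, and $c_{\rm rad}\le c+\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{sym} concluded}
By the two lemmas, it again suffices to prove (ii). If (B) holds, or if the upper limit in \eqref{notC} is $0$, this was done in Section~\ref{s2}.

Suppose that the upper limit is $+\infty$ and that (ii) fails. By Lemmas~\ref{front} and~\ref{mono}, $\liminf_ku_k(r)\ge s_0$ for every $r>0$. Fix $r\ge1$ and $0<s<s_0$. The function $w=s\min\{1,(r+1-|x|)^+\}$ lies below $u_k$ for large $k$, so \eqref{her} gives $f_1(w)\ge0$. Letting $s\uparrow s_0$ and using $F(s_0)=0$, we get
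\[
0\le Cr^n-\frac{s_0^p}p\int_{B_r}(V_\infty-V)\le Cr^n-\frac{\sigma s_0^p}{Np}\,r^N\big(V_\infty-V(r)\big).
\]
So $r(V_\infty-V(r))$ is bounded, a contradiction. \qed

\section{Proof of Theorem \ref{well}}

Now $X=W^{1,p}(\R^N)$ and $j=t^p/p$. Thus $f_\lambda$ is $C^1$, and $|f_\lambda'|$ is the norm of its derivative. Constant potentials are covered by Theorem~\ref{sym}, so we assume $V\not\equiv V_\infty$. Let $f^\infty_\lambda$ be the functional with $V_\infty$ in place of $V$.

We use three known facts about a nontrivial critical point $u\ge0$ of $f_\lambda$ or $f_\lambda^\infty$. First, $u$ is locally bounded and of class $C^1$ \cite{GV,To}. Second, since $-\Delta_pu+Mu^{p-1}\ge0$, the weak Harnack inequality \cite{Tr} gives
\begin{equation}\label{wh}
\int_{B_\rho(y)}u^{p-1}\le C(N,p,M,\rho)\inf_{B_\rho(y)}u^{p-1}.
\end{equation}
In particular $u>0$. Third, the Poho\v zaev--Pucci--Serrin identity holds for $C^1$ solutions and compactly supported $C^1$ vector fields \cite{DMS}. Applying it to $\chi(x/k)x$, with a cut-off $0\le\chi\le1$, and letting $k\to\infty$, we get respectively
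\begin{equation}\label{poh2}
\|Du\|_p^p\le Nf_\lambda(u)+\frac1p\int(x\cdot DV)^+u^p\qquad\text{or}\qquad\|Du\|_p^p=Nf^\infty_\lambda(u).
\end{equation}

\begin{proposition}\label{comp2}
Every ordered Palais--Smale sequence $(u_k)$ for $f_\lambda$ has a convergent subsequence.
\end{proposition}

\begin{proof}
Suppose that $U_k=u_k(\cdot+y_k)\rightharpoonup U$ for some $y_k\in\R^N$. Test the translated equation with $\chi(U_k-U)$, where $0\le\chi\in C_c^\infty(\R^N)$. By \eqref{growth}, $\int\chi g(U_k)|U_k-U|\to0$. As in the first part of the proof of Proposition~\ref{comp}, it follows that $U_k\to U$ in $W^{1,p}_{\rm loc}(\R^N)$. By \eqref{ops}, $U\ge0$.

We claim that $U=0$ if $|y_k|\to\infty$. Otherwise $U$ is a positive critical point of $f^\infty_\lambda$. By \eqref{poh2}, for every $t>0$,
\[
f_\lambda(U(\cdot/t))<f_\lambda^\infty(U(\cdot/t))=\frac{\|DU\|_p^p}p\Big(t^{N-p}-\frac{N-p}Nt^N\Big)\le f^\infty_\lambda(U).
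\]
These dilations provide a path in $\Gamma_\lambda$, so $c_\lambda<f^\infty_\lambda(U)$. On the other hand, let $\chi_R=\min\{1,(|x|/R-1)^+\}$ and $w_k=\chi_R(\cdot-y_k)v_k\in[0,v_k]$. By local convergence and \eqref{ops},
\[
f^\infty_\lambda(U)-f^\infty_\lambda(\chi_RU)=\lim_k\big[f_\lambda(v_k)-f_\lambda(w_k)\big]\le c_\lambda .
\]
Letting $R\to\infty$ gives $f^\infty_\lambda(U)\le c_\lambda$, a contradiction. The claim is proved.

Passing to a subsequence, we thus have $u_k\to u$ in $W^{1,p}_{\rm loc}$ and $\sup_y\int_{B_1(y)}|u_k-u|^p\to0$. By Lions' lemma \cite[Lemma I.1]{Li}, $u_k\to u$ in $L^q$ for $p<q<p^*$. Now \eqref{cacc} with $\chi=\chi_R$ shows that $\limsup_k\int_{\{|x|>2R\}}(|Du_k|^p+|u_k|^p)$ tends to $0$ as $R\to\infty$. Hence $u_k\to u$ in $X$.
\end{proof}

\begin{lemma}\label{bv}
There is $C$, independent of $\lambda$ and of $u\in\K_\lambda$, such that
\[
\sup_y\int_{B_1(y)}u^{p-1}\le C,\qquad\|u^p\|_{N/(N-1)}+\int\frac{u^p}{|x|}\le C\big(1+\|Du\|_p^p\big).
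\]
\end{lemma}

\begin{proof}
The proof of Lemma~\ref{geo} gives a function $0\le\bar z\le\zeta$, supported in some ball $B_\rho$ with $\rho\ge1$, such that $f^\infty_{\lambda_0}(\bar z)<0$. Since $V\le V_\infty$, $f_\lambda$ is negative at every translate of $\bar z$. By \eqref{her}, $\inf_{B_\rho(y)}u\le\zeta$ for all $y$. So \eqref{wh} bounds $\int_{B_\rho(y)}u^{p-1}$, which proves the first estimate.

Consequently there is a uniform $L>\delta$ such that $u\le L$ on at least half of each ball $B_\rho(y)$. Apply Poincar\'e's inequality to $(u-L)^+$ on these balls and integrate in $y$. This gives
\begin{equation}\label{large}
\|(u-L)^+\|_p\le C\|Du\|_p .
\end{equation}
Next let $w=\min\{u,(2u-\delta)^+\}\in[0,u]$. Then $w=u$ where $u\ge\delta$, $w=0$ where $u\le\delta/2$, and $|Dw|\le2|Du|$. Since $Vs^{p-1}-\lambda g(s)\ge\mu s^{p-1}$ on $[0,\delta]$, property \eqref{her} yields
\begin{equation}\label{smallv}
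c_{\lambda_0}\ge f_\lambda(u)-f_\lambda(w)\ge\frac\mu p\int_{\{u\le\delta/2\}}u^p-\frac{2^p}p\|Du\|_p^p .
\end{equation}
Set $h=\min\{u,\delta/2\}^p+((u-L)^+)^p\in W^{1,1}(\R^N)$. Then $u^p\le Ch$. By \eqref{large}, \eqref{smallv} and H\"older's inequality, $\|Dh\|_1\le C(1+\|Du\|_p^p)$. The second estimate now follows from the Sobolev and Hardy inequalities in $W^{1,1}$.
\end{proof}

\subsection{Proof of Theorem \ref{well} concluded}
Let $u\in\K_\lambda$ and $\eps>0$. In \eqref{W}, we estimate the $L^{N/p}$ part by Sobolev's inequality, and the other two parts by Lemma~\ref{bv}. This gives a radius $R$, independent of $u$ and $\lambda$, such that
\[
\int_{\{|x|>R\}}(x\cdot DV)^+u^p\le\eps\big(1+\|Du\|_p^p\big).
\]
On $B_R$ the function $x\cdot DV$ is bounded. Interpolating between $L^{p-1}$ and $L^{p^*}$, and using Lemma~\ref{bv}, we get $\int_{B_R}u^p\le C_R\|Du\|_p^{\theta p}$ for some $\theta<1$. With $\eps=1/2$, inequality \eqref{poh2} now bounds $\|Du\|_p$. So (ii) holds, and Propositions~\ref{trick} and~\ref{comp2} complete the proof. \qed

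\section{Proof of Theorem \ref{non}}

The fronts of $-U''+U=3U^2-2U^3$ solve the logistic equation $U'=-U+U^2$. We choose $V$ so that this classical reduction to first order survives for radial functions in $\R^N$. Let $n=N-1\ge2$, $b=n/3$, and
\[
P(r,s)=\Big(1+\frac br\Big)s-s^2,\qquad V_0(r)=1-\frac br-\frac{b(2b-1)}{r^2},\qquad g_0(s)=3s^2-2s^3 .
\]
Expanding both sides, one checks that
\begin{equation}\label{HJ}
PP_s-P_r-\frac nrP=V_0(r)s-g_0(s).
\end{equation}
The function $V_0$ is strictly increasing, and $V_0(2b)=1/(4b)>0$. Let $\vartheta$ be a smooth nondecreasing function, constant near $0$, with $\vartheta(r)\ge\max\{r,2b\}$ everywhere and $\vartheta(r)=r$ for $r\ge n$. A mollification of $\max\{r,5b/2\}$ will do. Define, for $s\ge0$,
\[
V(x)=V_0(\vartheta(|x|)),\qquad g(s)=g_0(s)^++\big((s-T)^+\big)^q ,
\]
where $T\ge2$ will be chosen below. Then $V\ge V_0$, with equality for $r\ge n$. Also $g=g_0$ on $[0,3/2]$ and $g=0$ on $[3/2,T]$. Conditions \eqref{V}--\eqref{g} hold with $V_\infty=1$.

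Suppose that $u\in H^1(\R^N)\setminus\{0\}$ solves $-\Delta u+Vu=g(u)$. Testing with $u^-$ gives $u\ge0$. By standard subcritical regularity and the strong maximum principle, $u$ is positive and of class $C^2$, and $u,Du\to0$ at infinity.

\begin{lemma}
The function $u$ is radial.
\end{lemma}

\begin{proof}
This is the usual moving plane argument (cf.\ \cite{LN}). For $t>0$, let $x^t$ be the reflection of $x$ in $\{x_1=t\}$, and let $w_t(x)=u(x^t)-u(x)$ on $\{x_1>t\}$. Then
\[
-\Delta w_t+d_tw_t=(V(x)-V(x^t))u(x^t),
\]
where $d_t$ is bounded, and the right-hand side is nonnegative and not identically zero. Since $g'(s)\to0$ as $s\to0$, there is $R$ such that $d_t(x)>0$ whenever $|x|\ge R$ and $w_t(x)<0$. So a negative minimum of $w_t$ can occur only in $B_R$, and $w_t\ge0$ for $t\ge R$.

Let $t_0\ge0$ be the least number such that $w_t\ge0$ for all $t>t_0$. If $t_0>0$, there are $t_k\uparrow t_0$ and negative minimum points of $w_{t_k}$ which converge to a point where $w_{t_0}=0$ and $Dw_{t_0}=0$. This contradicts the strong maximum principle or Hopf's lemma. So $t_0=0$. The same holds in every direction, and the claim follows.
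\end{proof}

Set $Q(r)=u'(r)+P(r,u(r))$. From the equation and \eqref{HJ},
\begin{equation}\label{Q}
Q'=\Big(P_s(r,u)-\frac nr\Big)Q+(V-V_0)u+g_0(u)-g(u).
\end{equation}

\begin{lemma}\label{bound}
If $T$ is large enough, depending only on $N$ and $q$, then $u\le3/2$.
\end{lemma}

\begin{proof}
Let $r_1\ge n$ be the least number such that $u\le3/2$ on $[r_1,\infty)$. On this half-line \eqref{Q} is a homogeneous linear equation whose coefficient tends to $1$. Since $Q\to0$, we have $Q\equiv0$ there, that is, $u'=u(u-1-b/r)$. As $b/r\le1/3$, if $u$ exceeded $4/3$ at a point of this half-line it would increase from then on. Hence $u\le4/3$ on $[r_1,\infty)$, and so $r_1=n$. In particular,
\begin{equation}\label{data}
Q(n)=0,\qquad u(n)\le4/3,\qquad-u'(n)=P(n,u(n))\le1 .
\end{equation}

For $0<r\le n$ put $I(r)=n^n+\int_r^nt^nu\,dt$. Since $(r^nu')'\le r^nu$, we have $-r^nu'(r)\le I(r)$. As $I$ is decreasing, it follows that
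\[
u(r)\le\frac43+\frac{r^{2-N}I(r)}{N-2},\qquad-I'(r)\le\frac43r^n+\frac{rI(r)}{N-2}.
\]
Gronwall's lemma bounds $I$. Thus $u\le C_Nr^{2-N}$ on $(0,n]$, with $C_N$ depending only on $N$. On the set $\{u>T\}\subset B_n$ we therefore have
\[
|x|^2u^{q-1}\le C_N^{2/(N-2)}u^{q-N/(N-2)}\le C_N^{2/(N-2)}T^{q-N/(N-2)}\le\frac{(N-2)^2}8 ,
\]
provided $T$ is large. Test the equation with $w=(u-T)^+$. By Hardy's inequality,
\[
\int|Dw|^2\le\int w^{q+1}\le\frac{(N-2)^2}8\int\frac{w^2}{|x|^2}\le\frac12\int|Dw|^2 .
\]
So $u\le T$. Then $g(u)=0$ wherever $u>3/2$, and testing with $(u-3/2)^+$ gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{non} concluded}
Fix $T$ as in Lemma~\ref{bound}. Then $g(u)=g_0(u)$, and \eqref{Q} gives $Q'\ge(P_s-n/r)Q$ on $(0,n]$. Since $Q(n)=0$ by \eqref{data}, it follows that $Q\le0$ on $(0,n]$. But $u$ is $C^2$ and $u(0)>0$, so
\[
Q(r)=u'(r)+u(r)-u(r)^2+\frac bru(r)\to+\infty\qquad\text{as }r\to0 .
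\]
This contradiction proves the theorem for $a=b$.

For general $a$, put $\eps=a/b$ and replace $V$ and $g$ by $\eps^2V(\eps x)$ and $\eps^2g$. Solutions of the two equations correspond under dilation, and the new potential has the stated form. For $\tau>N$, the norm $\|x\cdot DV\|_{L^\tau}$ is finite and is multiplied by $\eps^{2-N/\tau}$. \qed

\begin{remark}\label{sign}
The existence statements of Theorems~\ref{rad}--\ref{well} extend to sign-changing $g$. Assume that $\liminf_{s\to0^+}g(s)/s^{p-1}>-\infty$, and replace the second condition in \eqref{g} by $\limsup_{s\to\infty}g(s)/s^{p^*-1}\le0$. We truncate as in \cite{BL}: if $g(s_1)\le0$ for some $s_1\ge\zeta$, replace $g$ by $g(s_1)$ on $[s_1,\infty)$. Whether or not this happens, we then have $g(s)\ge-C_1s^{p-1}$ for some $C_1\ge0$. Add $C_1s^{p-1}$ to $g$ and $C_1$ to $V$. This changes neither $F$ on $[0,\zeta]$ nor the conditions on $V$, so the theorems give a positive solution $u$. In the truncated case, testing with $\min\{1,(u-s_1)^+\}$ shows that $u\le s_1$. Hence $u$ solves the original equation. In this form Theorem~\ref{rad} also contains \cite[Theorem 1.1]{AP}.
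\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} F.~J. Almgren, E.~H. Lieb, \emph{Symmetric decreasing rearrangement is sometimes continuous}, J. Amer. Math. Soc. 2 (1989), 683--773.

\bibitem{ACS} C.~O. Alves, T.~L. Coelho, J.~R. Santos J\'unior, \emph{The method of the energy function and applications}, arXiv:2209.14418.

\bibitem{AP} A. Azzollini, A. Pomponio, \emph{On the Schr\"odinger equation in $\R^N$ under the effect of a general nonlinear term}, Indiana Univ. Math. J. 58 (2009), 1361--1378.

\bibitem{BL} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations, I. Existence of a ground state}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{BS} F. Brock, A.~Yu. Solynin, \emph{An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. 352 (2000), 1759--1796.

\bibitem{CL} G.~R. Chambers, Y. Liokumovich, \emph{Existence of minimal hypersurfaces in complete manifolds of finite volume}, Invent. Math. 219 (2020), 179--217.

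\bibitem{DMS} M. Degiovanni, A. Musesti, M. Squassina, \emph{On the regularity of solutions in the Pucci--Serrin identity}, Calc. Var. Partial Differential Equations 18 (2003), 317--334.

\bibitem{GV} M. Guedda, L. V\'eron, \emph{Quasilinear elliptic equations involving critical Sobolev exponents}, Nonlinear Anal. 13 (1989), 879--902.

\bibitem{HLLZ} C. Huang, R. Li, J. Luo, X. Zhang, \emph{Existence and multiplicity of radial solutions for higher order logarithmic and infinite mass Schr\"odinger equations}, arXiv:2611.30251.

\bibitem{Ik} N. Ikoma, \emph{On radial solutions of inhomogeneous nonlinear scalar field equations}, J. Math. Anal. Appl. 386 (2012), 744--762.

\bibitem{Io} A.~D. Ioffe, \emph{On lower semicontinuity of integral functionals, I}, SIAM J. Control Optim. 15 (1977), 521--538.

\bibitem{J} L. Jeanjean, \emph{On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$}, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 787--809.

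\bibitem{JT} L. Jeanjean, K. Tanaka, \emph{A positive solution for a nonlinear Schr\"odinger equation on $\R^N$}, Indiana Univ. Math. J. 54 (2005), 443--464.

\bibitem{LN} Y. Li, W.-M. Ni, \emph{Radial symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Comm. Partial Differential Equations 18 (1993), 1043--1054.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

\bibitem{PS} B. Pellacci, M. Squassina, \emph{Mountain pass solutions for quasi-linear equations via a monotonicity trick}, arXiv:1103.0163.

\bibitem{Sq} M. Squassina, \emph{On the Struwe--Jeanjean--Toland monotonicity trick}, Proc. Roy. Soc. Edinburgh Sect. A 142 (2012), 155--169.

\bibitem{St} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988), 19--64.

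\bibitem{TC} X. Tang, S. Chen, \emph{Berestycki--Lions conditions on ground state solutions for a nonlinear Schr\"odinger equation with variable potentials}, arXiv:1803.01130.

\bibitem{To} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\bibitem{Tr} N.~S. Trudinger, \emph{On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. 20 (1967), 721--747.

\end{thebibliography}
\end{document}
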